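\documentclass[11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{im}

\title[Cones with a realizable smallest operator system]{The Cones whose Smallest Operator System has a Finite-Dimensional Realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
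The standard semidefinite test for inclusion of a convex cone in a spectrahedron can be made exact precisely when the smallest operator system of the cone is realizable by matrices. Fritz, Netzer and Thom showed that the only polyhedral cones with this property are simplices. We drop polyhedrality and determine all such cones, in every dimension. They arise from a simplex by repeatedly attaching rational curves of one explicit form, and we give a realization for each of them. In dimension three, this characterizes the matrices $A$ for which an inclusion of numerical ranges $W(B)\subseteq W(A)$ always comes from a dilation.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

It is hard to decide whether one spectrahedron contains another. A sufficient condition, due to Ben-Tal and Nemirovski \cite{BN} and in general to Helton, Klep and McCullough \cite{HKM}, can be checked by semidefinite programming. Fritz, Netzer and Thom \cite{FNT} asked which cones $C$ have a description that makes this condition necessary as well, for every containing spectrahedron. They showed that this happens if and only if the smallest operator system $C^{\min}$ has a finite-dimensional realization. By their main theorem, a \emph{polyhedral} cone has this property if and only if it is a simplex.

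The second assertion of that theorem, that $C^{\min}=C^{\max}$ only for simplices, has since been extended to all cones \cite{PSS,ALPP}. On realizability we know only of partial results. Positive examples are the circular cone \cite{FNT} and the cones of positive Toeplitz matrices, by a theorem of Gurvits (see \cite{Far,FM}). Others are dual to matrix Fej\'er--Riesz theorems with exact degree bounds \cite{SZ,JZ}. Li and Poon \cite{LP}, extending work of Choi and Li, proved that a three-dimensional operator system of matrices is a smallest system (an OMAX, in their terminology) if it contains a normal matrix of rank one. They obtained a converse for direct sums of blocks of size at most two. In the negative direction, Netzer \cite{Net} showed that the smallest systems of Lorentz cones and complex positive semidefinite cones of dimension at least four are not even subhomogeneous.

We settle the question for all cones. Starting from a cone $C'$, form the closed cone generated by $C'$ and a curve
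\[
t\longmapsto\Bigl(1,t,\ldots,t^{2k-1},\ \sum_l\frac{t^{2k}}{1-\lambda_lt}\,z_l\Bigr),\qquad z_l\in C',
\]
where $t$ runs through an interval. We call a cone a \emph{tower} if it arises from a simplex cone by finitely many such steps. Our main result (Theorem \ref{main}) is that $C^{\min}$ has a finite-dimensional realization if and only if $C$ is a tower.

The paper is organized as follows. We first construct realizations for towers (Theorem \ref{suff}). We then show that the extreme rays of a realizable cone form a set of dimension at most one (Proposition \ref{dim}), and that a minimal realization restricts well to faces (Corollary \ref{indep}). In Section \ref{secframes} we study projections from tangent lines to the curves of extreme rays, in the spirit of Terracini's lemma. They are the tool for the induction in Section \ref{secclass}. Section \ref{secinc} contains the consequences for spectrahedra and numerical ranges.

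We now fix notation. Cones are closed, convex and salient unless stated otherwise. Each is considered in its linear span, a finite-dimensional real vector space $V$. The smallest operator system of $C$ consists of the closed cones
\[
C_s^{\min}=\Bigl\{\sum_ix_i\otimes P_i\Bigm| x_i\in C,\ P_i\in\Her_s(\C),\ P_i\geqslant0\Bigr\}.
\]
A \emph{pencil} is a linear map $L\colon V\to\Her(H)$, where $H$ is a finite-dimensional Hilbert space. We extend it to $V_\C$ and to $V\otimes\Her_s(\C)$. It \emph{defines} $C$ if $C=\{x\mid L(x)\geqslant0\}$ and $L(u)>0$ for some $u$. The pencils $F$ on $\C^s$ that are positive on $C$ form the dual cone of $C_s^{\min}$, under the pairing $\langle F,x\otimes\bar vv^T\rangle=v^*F(x)v$.

\begin{definition}
A \emph{realization} of $C$ is a pencil $L$ defining $C$ such that $C_s^{\min}=\{A\mid L(A)\geqslant0\}$ for all $s$. If one exists, $C$ is \emph{realizable}.
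\end{definition}

We use the following known results.
\begin{enumerate}
\item[(K1)] A realization of $C$ restricts to a realization of each face, and a realizable polyhedral cone is a simplex cone \cite[Lemma 4.6, Theorem 4.7]{FNT}.
\item[(K2)] A pencil $L$ defining $C$ is a realization if and only if every pencil that is positive on $C$ is a finite sum $\sum_aW_a^*LW_a$; see \cite{HKM} and \cite[Proposition 4.4]{FNT}.
\item[(K3)] Let $L$ define $C$, and write $R(x)$, $K(x)$, $\rho(x)$ for the range, kernel and rank of $L(x)$. These are constant on the relative interior of a face $\Phi$, where we denote them by $R(\Phi)$ etc. Every face is exposed, and $\spn\Phi=\{x\mid L(x)K(\Phi)=0\}$ \cite{RG}.
\end{enumerate}

Let $L_\Phi$ be the compression of $L$ to $K(\Phi)$, and let $a$ be a relative interior point of $\Phi$. If $L_\Phi(A)>0$, then $L(A+\lambda a\otimes1)\geqslant0$ for large $\lambda$. Hence the closure of $C+\spn\Phi$ is $\{x\mid L_\Phi(x)\geqslant0\}$. Its image under the projection $\pi\colon V\to V/\ker L_\Phi$ is the \emph{tangent cone} $C/\Phi$. It does not depend on $L$, and its dual is the face of $C^\vee$ annihilating $\Phi$. If $L$ realizes $C$, then $L_\Phi$ realizes $C/\Phi$. For $x\in C$, the rank of $L_\Phi(x)$ is the dimension of $R(x)$ modulo $R(\Phi)$. The preimage in $C$ of a face of $C/\Phi$ is called the face \emph{over} it.

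For a homogeneous polynomial $g$, let $\rk_g(x)$ be its degree in the direction $x$. This number is additive under products in $g$, subadditive in $x$, and at most $\deg g-\mult_xg$. For $x\in C$ and $u\in\operatorname{int}C$, the polynomial $\det L(u+\lambda x)$ has degree $\rho(x)$, while $\mult_x\det L\geq\dim K(x)$. So $\rk_{\det L}(x)=\rho(x)$, and every factor $g$ of $\det L$ satisfies, for $x,y\in C$,
\begin{gather}
\rk_g(x)=\deg_\lambda g(u+\lambda x)=\deg g-\mult_xg,\label{rk}\\
\rho(x+y)=\rho(x)+\rho(y)\ \Rightarrow\ \rk_g(x+y)=\rk_g(x)+\rk_g(y).\label{add}
\end{gather}
This applies to the squarefree polynomial $h_C$ that defines the Zariski closure of $\partial C$, and to its factors. The word \emph{general} means outside a semialgebraic subset of smaller dimension.

\section{The Smallest Operator System of a Tower}

In this section we realize all towers and collect some facts needed to recognize them.

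\begin{definition}\label{tower}
Let $C'\subseteq U$ be a cone, $k,n\geq1$, and $I\subseteq\R$ an open interval containing $0$. Let $z_1,\ldots,z_n\in C'\setminus\{0\}$, and let $\lambda_1,\ldots,\lambda_n$ be distinct real numbers with $1-\lambda_lt>0$ on $I$. The closed cone in $\R^{2k}\oplus U$ generated by $C'$ and the curve
\[
\gamma(t)=\Bigl(1,t,\ldots,t^{2k-1},\ \sum_{l=1}^n\frac{t^{2k}}{1-\lambda_lt}\,z_l\Bigr),\qquad t\in I,
\]
is an \emph{extension} of $C'$. A \emph{tower} is a cone obtained, up to linear isomorphism, from a simplex cone by finitely many (possibly no) extensions.
\end{definition}

\begin{theorem}\label{suff}
Every tower has a realization in which the extreme rays of the initial simplex cone have rank one.
\end{theorem}

\begin{proof}
A simplex cone is realized by diagonal matrices. Now let $L'$ realize $C'$, and let $C$ be an extension. Write $I=\{t\mid1-\mu_-t>0,\ 1-\mu_+t>0\}$ with $\mu_-\leq0\leq\mu_+$. For $m=(m_0,\ldots,m_{2k-1})$ and $y\in U$ put
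\[
G_\lambda=(m_{a+b}-\lambda m_{a+b+1})_{a,b=0}^{k-1},\qquad b_l=(m_k,\ldots,m_{2k-1})\otimes L'(z_l)^{1/2},
\]
\[
L(m,y)=G_{\mu_-}\oplus G_{\mu_+}\oplus
\begin{pmatrix}L'(y)&b_1&\cdots&b_n\\ b_1^*&G_{\lambda_1}\otimes1\\ \vdots&&\ddots\\ b_n^*&&&G_{\lambda_n}\otimes1\end{pmatrix}.
\]
This pencil is injective, since $G_{\lambda_1}=0$ and $b_1=0$ imply $m=0$. At $\gamma(t)$ we have $G_\lambda=(1-\lambda t)\nu^T\nu$ and $(m_k,\ldots,m_{2k-1})=t^k\nu$, where $\nu=(1,\ldots,t^{k-1})$. So $L$ is positive on $C$. It is positive definite at the sum of $k$ distinct points of the curve and an interior point of $C'$. Also $\rank L(0,y)=\rank L'(y)$. It remains to show that $L(M,Y)>0$ implies $(M,Y)\in C_s^{\min}$.

We use the classical Gaussian quadrature for matrix moments. Equip the $\C^s$-valued polynomials of degree less than $k$ with the inner product $(M_{a+b})=G_0(M)>0$. Let $T$ be the self-adjoint operator given by the form $(M_{a+b+1})$, and let $W$ be the inclusion of the constants. Then $T(t^av)=t^{a+1}v$ for $a<k-1$. Hence $M_a=W^*T^aW$ for all $a<2k$, and $E=(W,TW,\ldots,T^{k-1}W)$ is invertible. We get
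\[
G_\lambda(M)=E^*(1-\lambda T)E,\qquad(M_k,\ldots,M_{2k-1})=W^*T^kE.
\]
Thus the spectrum of $T$ lies in $I$. Taking a Schur complement shows $L'(Y')>0$ for
\[
Y'=Y-\sum_lz_l\otimes W^*T^{2k}(1-\lambda_lT)^{-1}W.
\]
With the spectral projections $P_\tau$ of $T$, we obtain
\[
(M,Y)=(0,Y')+\sum_\tau\gamma(\tau)\otimes W^*P_\tau W\in C_s^{\min}.\qedhere
\]
\end{proof}

\begin{example}\label{ex}
(i) For $C'=\R_{\geq0}$ and $I=\R$ we get the cone of positive Hankel matrices of size $k+1$, which is isomorphic to the Toeplitz cone.

(ii) For $k=1$ and $I=\R$, a circular cone is glued along an extreme ray to an arbitrary ray of $C'$, which may be an interior one.

(iii) We call an extension of a simplex cone with $k=1$ \emph{elementary}, and the generators of the simplex cone a \emph{base}. Such a cone is the closure of
\[
\{(s,t,y_1,\ldots,y_e)\mid s>0,\ t/s\in I,\ y_j\geq sf_j(t/s)\},\qquad f_j(t)=\sum_l\frac{c_{jl}t^2}{1-\lambda_lt},\quad c_{jl}\geq0.
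\]
For $e=1$, the boundary consists of one arc on an irreducible curve $g=0$ of degree $n+1$, the base $p$, and an edge from $p$ to each end of the arc at which no $s-\lambda_lt$ vanishes. The lowest order part of $g$ at $p$ is $\prod_l(s-\lambda_lt)$. Endpoints of edges are corners, and so is $p$ if $\deg g\geq3$.
\end{example}

\begin{lemma}\label{split}
The points on the curves of a tower span extreme rays. The face $\Psi$ generated by these curves is a tower or zero, and the whole tower is the direct sum of $\Psi$ and a (possibly zero) simplex cone.
\end{lemma}

\begin{proof}
In an extension, $C'$ is the face on which $G_{\lambda_1}=0$. Let $f$ be a functional that is strictly positive on $C'\setminus\{0\}$. Subtracting a Taylor polynomial at $t$ gives an extension of $f$ whose value at $\gamma(\tau)$ is
\[
(\tau-t)^{2k}\sum_l\frac{f(z_l)}{(1-\lambda_lt)^{2k}(1-\lambda_l\tau)}.
\]
Away from $t$ this dominates a positive multiple of $\|\gamma(\tau)\|$, so it exposes $\gamma(t)$.

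By induction, $C'=\Psi'\oplus\Delta$ with a simplex cone $\Delta$. The face generated by $\Psi'$ and the $z_l$ is a tower $\Psi'\oplus\Delta_1$, where $\Delta=\Delta_1\oplus\Delta_2$. Since the $z_l$ lie in the span of $\gamma$, the extension of $\Psi'\oplus\Delta_1$ is $\Psi$, and $C=\Psi\oplus\Delta_2$.
\end{proof}

\begin{lemma}\label{nev}
Let $f$ be a real rational function that is convex and not affine on an open interval $I\ni0$. If the closed cone over its epigraph is defined by a pencil, then $f$ differs by an affine function from $\sum_lc_lt^2/(1-\lambda_lt)$, where $c_l>0$ and $1-\lambda_lt>0$ on $I$.
\end{lemma}

\begin{proof}
Assume $f(0)=0$ and put $\varphi(s)=sf(1/s)$. Then $\det L(s,1,\varphi(s))$ vanishes identically. If both $s$ and $\varphi(s)$ had positive imaginary part, this matrix would have positive definite imaginary part and be invertible. So $-\varphi$ is a rational Nevanlinna function, which means $\varphi(s)=\beta-\alpha s+\sum_lc_l/(s-\lambda_l)$ with $c_l>0$ and $\lambda_l$ real. Now substitute $s=1/t$, and note that $f$ has no pole in $I$.
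\end{proof}

\begin{lemma}\label{elem}
Let $C$ be a non-polyhedral cone of dimension $e+2$ that is defined by a pencil. Suppose that $p_1,\ldots,p_e\in C$ and $h_C=h_0h_1\cdots h_e$ with $\rk_{h_i}(p_j)=\delta_{ij}$. Then $C$ is elementary with base $p_1,\ldots,p_e$.
\end{lemma}

\begin{proof}
The $p_j$ are linearly independent. In suitable coordinates $(s,t,y)$ we have $h_j=a_jy_j-b_j$, where $a_j$, $b_j$ and $h_0$ are forms in $s,t$. By \eqref{rk}, neither $h_0$ nor any $a_j$ has a zero on the projection $\Gamma$ of $\operatorname{int}C$ to the $(s,t)$-plane. Since $\operatorname{int}C$ is a connected component of $\{h_C\neq0\}$, it is given by $(s,t)\in\Gamma$ and $y_j>b_j/a_j$ for all $j$. Some $a_j$ is nonconstant, so $0\notin\Gamma$. We may thus assume $\Gamma=\{s>0,\ t/s\in I\}$ with $0\in I$. The epigraph of each nonlinear $b_j/a_j$ gives a tangent cone of $C$, and Lemma \ref{nev} applies.
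\end{proof}

\section{Necessary Conditions for Realizability}

From now on, $C$ is a realizable cone of dimension $d$. Our first argument rescales the cone at a boundary point, a method going back to Benz\'ecri.

\begin{proposition}\label{dim}
The extreme points of a compact section of $C$ form a semialgebraic set of dimension at most one.
\end{proposition}

\begin{proof}
Passing from a realization $L$ to $L\oplus\bar L$, we may assume that $L$ is real symmetric. If the claim fails, there is a smooth surface $x(t_1,t_2)$ of extreme points on which $\rho$ is constant. Put $x_0=x(0,0)$, and assume $L(x_0)=1\oplus0$. Let $B$ and $D$ be the lower left and lower right blocks of $L$. Write $V=\R x_0\oplus V_1\oplus V_2$, where $\ker D=\R x_0\oplus V_1$ and $V_1$ contains the partial derivatives $e_1,e_2$ of $x$ at $0$. By (K3), $B$ is injective on $V_1$.

Scale $V_1$ by $\epsilon$, $V_2$ by $\epsilon^2$ and $K(x_0)$ by $\epsilon^{-1}$. The resulting realizations $L_\epsilon$ converge, for $\epsilon\to0$, to
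\[
L_0(a,y_1,y_2)=\begin{pmatrix}a1&B(y_1)^*\\B(y_1)&D(y_2)\end{pmatrix}.
\]
This pencil is injective and has a positive definite value. It is again a realization. Indeed, if $L_0(A)>0$, then for small $\epsilon$ the element $A$ is a sum of boundedly many terms $x\otimes vv^*$ with $L_\epsilon(x)\geqslant0$. The terms are bounded, so we can pass to a limit.

Put $B_i=B(e_i)$. The Schur complement of $L(x(t))$ vanishes. Its second order terms give $w_{ij}=w_{ji}\in V_2$ with $2D(w_{ij})=B_iB_j^*+B_jB_i^*$. On a space with orthonormal basis $f_{-3},\ldots,f_3$, let $N=N_1+iN_2$ be the forward shift with weights $1,1,1,2,2,2$, where $N_1,N_2$ are Hermitian. Then $[N_1,N_2]$ is supported on the projection $Q$ onto $\spn(f_{-3},f_0,f_3)$. Consider
\[
A=\Bigl(1,\ \sum_ie_i\otimes N_i,\ \sum_{i,j}w_{ij}\otimes N_iN_j+w\otimes Q\Bigr).
\]
The Schur complement of $L_0(A)$ is $D(w)\otimes Q-\frac12(B_1B_2^*-B_2B_1^*)\otimes[N_1,N_2]$. So $L_0(A)\geqslant0$ if $D(w)$ is large. For $\kappa\in K(x_0)$ and $f\in\ker Q$, its kernel contains $(-\sum_iB_i^*\kappa\otimes N_if,\ \kappa\otimes f)$.

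A decomposition of $A$ must contain a term $(1,y_1,y_2)\otimes vv^*$ with $v^*f_0\neq0$. Its image under $L_0$ annihilates the same vectors. As $B$ is real and injective on $V_1$, this gives $\sum_i(v^*N_if)e_i=(v^*f)y_1$. So there is $\zeta\in\C$ with $v^*Nf=\zeta v^*f$ and $v^*N^*f=\bar\zeta v^*f$ for all $f\in\ker Q$. For $c_n=v^*f_n$ we get
\begin{gather*}
c_0=\zeta c_{-1},\quad c_{-1}=\zeta c_{-2},\quad c_{-2}=\bar\zeta c_{-1},\\
2c_0=\bar\zeta c_1,\quad2c_1=\bar\zeta c_2,\quad2c_2=\zeta c_1.
\end{gather*}
Since $c_0\neq0$, the first line gives $|\zeta|=1$ and the second gives $|\zeta|=2$, a contradiction.
\end{proof}

For the rest of the paper, $L$ is a realization of $C$ on a space $H$ of minimal dimension, with $L(u)=1$. Its irreducible blocks $L_j$, acting on $H_j$, are pairwise inequivalent. The first part of the next proof is a form of Arveson's boundary theorem \cite{Arv}.

\begin{lemma}\label{rigid}
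If an operator $T$ on $H$ satisfies $TK(x)\subseteq K(x)$ for all extreme $x\in C$, then $T$ commutes with $L$.
\end{lemma}

\begin{proof}
Suppose first that $\theta(X)=\sum_aT_a^*XT_a$ fixes every $L(x)$. Let $\mathcal E$ be the Ces\`aro limit of the powers of $\theta$, and let $P$ be the support of the $\theta$-invariant functional $\operatorname{tr}\circ\,\mathcal E$. Then $L=\mathcal E(PLP)$, so $PLP$ is a realization, and $P=1$. For $X=L(x)$, this faithful functional annihilates $\theta(X^2)-X^2=\sum_a[X,T_a]^*[X,T_a]$. So all $T_a$ commute with $L$. In particular, in any identity $L_j=\sum_aW_a^*LW_a$, each $W_a$ is a multiple of the inclusion $H_j\to H$.

By (K2), $L_j$ is therefore extreme among the pencils on $H_j$ that are positive on $C$. By Straszewicz's theorem it is a limit of exposed ones, each of the form $W^*L_iW$. The $W$ are bounded. So along a subsequence $i=j$, and $W$ tends to a nonzero scalar. Some $W$ is then invertible, and $L_j$ is itself exposed.

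The compression of $T^*LT$ to $H_j$ annihilates every element of $C^{\min}$ that $L_j$ annihilates. Hence it is a multiple of $L_j$, and $T|_{H_j}$ is a multiple of the inclusion.
\end{proof}

The following interpolation property is related to Woronowicz's criterion for nonextendible maps \cite{Wor}.

\begin{lemma}\label{interp}
Let $F$ be a pencil on $\C^s$ that is positive on $C$. Consider the pairs $(x,v)$ with $x\in C$ extreme and $F(x)v=0$. Let $B\colon V\to\operatorname{Hom}(\C^s,H)$ be linear, with $B(x)v\in R(x)$ for all these pairs. Then there is $S\colon\C^s\to H$ with $B(x)v=L(x)Sv$ for all these pairs.
\end{lemma}

\begin{proof}
The pencil $F\oplus L$ exposes the face of $C^{\min}_{s+\dim H}$ generated by all $x\otimes\bar ww^T$ with $x$ extreme and $w\in\ker F(x)\oplus K(x)$. The kernel belonging to this face consists of the maps $T=(T_1,T_2)\colon\C^s\oplus H\to H$ with $L(x)Tw=0$ for all such $x,w$. By (K3), every pencil that annihilates the face is a sum of terms $S^*LT+T^*LS$, with $T$ in this kernel and $S=(S_1,S_2)$ arbitrary. This applies to $\left(\begin{smallmatrix}0&B^*\\B&0\end{smallmatrix}\right)$, so
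\[
B=\sum(S_2^*LT_1+T_2^*LS_1).
\]
Here $L(x)T_1v=0$, and $T_2^*$ commutes with $L$ by Lemma \ref{rigid}. Thus $\sum T_2^*S_1$ is the required map.
\end{proof}

\begin{corollary}\label{indep}
Let $L'$ be any realization of a face $\Theta$ of $C$. If $x_1,\ldots,x_n\in\Theta$ have linearly independent ranges under $L'$, then so they have under $L$. If $\Theta=C$ and $L'(u)=1$, then $L$ is unitarily equivalent to a direct summand of $L'$.
\end{corollary}

\begin{proof}
Assume $L'(a)=1$ for a relative interior point $a$ of $\Theta$. By (K2) we have $L=W^*\hat LW$ on $\Theta$, where $\hat L=L'\otimes1$. For $\eta\perp\im W$ and $x\in\Theta$, the vector $B(x)=W^*\hat L(x)\eta$ lies in $R(x)$. Extend $B$ linearly to $V$, and apply Lemma \ref{interp} to a functional exposing $\Theta$. We get $\xi\in H$ with $B(x)=L(x)\xi$ on $\Theta$. Since $B(a)=0$, we have $\xi\in K(\Theta)$, so $B=0$ on $\Theta$.

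Thus $\im W$ reduces $\hat L$, and $R(x)=W^*(\im\hat L(x)\cap\im W)$. The first claim follows, since $W^*$ is injective on $\im W$. In the second case, $W$ is an isometry and the blocks of $L$ are inequivalent, so each of them occurs in $L'$.
\end{proof}

In particular, the extreme rays of a simplicial face have independent ranges.

\section{Frames and their Tangent Cones}\label{secframes}

Let $X$ be the closure of the set of extreme points of a compact section of $C$. By Proposition \ref{dim} there is a finite set $Z\subseteq X$ such that $X\setminus Z$ is a disjoint union of finitely many \emph{arcs}. These are connected analytic semialgebraic curves, open in $X$, consisting of extreme points of constant rank. We call their points \emph{regular}, and write $x',x'',\ldots$ for derivatives along the arc. A face that contains infinitely many points of an arc contains the whole arc.

\begin{definition}
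A \emph{frame} of length $q\geq0$ is a tuple of distinct regular points $x_1,\ldots,x_q$ whose conic hull is a simplicial face $\Phi$ of $C$. We write $T_k=\spn(x_k,x_k')$, and $q(C)$ for the maximal length of a frame.
\end{definition}

Every regular point is a frame, so $q(C)=0$ if and only if $C$ is a simplex cone.

\begin{lemma}\label{frame}
Let $x_1,\ldots,x_q$ be a frame with face $\Phi$.
\begin{enumerate}
\item[(a)] $\ker\pi=T_1\oplus\cdots\oplus T_q$, and $C/\Phi$ is the conic hull of $\pi(X)$ and the $\pi(x_k'')$.
\item[(b)] All nearby tuples of regular points are frames.
\item[(c)] For every frame of $C/\Phi$ of length $n$ that avoids a certain finite set, the face over it belongs to a frame of $C$ of length $q+n$.
\end{enumerate}
In particular, $q(C)$ does not depend on $Z$, and $q+q(C/\Phi)\leq q(C)$.
\end{lemma}

\begin{proof}
The $R(x_k)$ are independent, and by positivity the compression of $L(x_k')$ to $K(x_k)$ vanishes. If $x_k'=\sum_lc_lx_l$, then compressing to $K(x_k)$ shows $c_l=0$ for $l\neq k$, which is absurd. So $x_k'\notin\spn\Phi$. By (K3) there are $\eta\in K(\Phi)$ and $\xi\in H$ with $\xi^*L(x_k')\eta\neq0$. After changing $\xi$ by an element of $K(x_k)$, we have $\xi\in K(x_l)$ for all $l\neq k$. Then $\xi^*L(\cdot)\eta$ annihilates $x_k$ and all other $T_l$. So the sum of the $T_k$ is direct.

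The functional $\ell=\operatorname{tr}L_\Phi$ exposes $\Phi$. Since $L(x_k')\eta\neq0$, the Cauchy--Schwarz inequality gives $\ell(x_k'')>0$. Hence, for every functional $f$ annihilating all $T_k$, the function $f/\ell$ extends continuously to $X$. This proves (a). For (b), perturb $\ell$ so that it annihilates the new tangent planes. It stays positive at all other points of $X$.

For (c), exclude the rays through $\pi(Z)$ and the $\pi(x_k'')$. Also exclude the extreme rays of every simplicial face that is generated by the image of an arc. The face over the given frame then maps onto its conic hull and contains no arc. By (K1) it is simplicial. By Corollary \ref{indep}, its extreme points outside $\Phi$ have independent ranges under $L_\Phi$, hence linearly independent images. So there are exactly $n$ of them, and they are regular.
\end{proof}

We call a frame \emph{generic} if the dimension of $\ker\pi+\spn(x_k'',x_k''')$ is constant near it, for every $k$. An extreme ray is a \emph{vertex} if passing to its tangent cone lowers the dimension by exactly one.

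\begin{lemma}\label{lift}
For a generic frame, every vertex of $C/\Phi$ lies in $\pi(C)$.
\end{lemma}

\begin{proof}
By Lemma \ref{frame}(a) we need only consider a vertex $y=\pi(x_k'')$. A supporting functional at $y$ is nonnegative on the arc and vanishes to third order at $x_k$, hence to fourth order. These functionals span $y^\perp$, so $x_k'''\in\ker\pi+\R x_k''$. By genericity this persists when $x_k$ moves. The space $\ker\pi+\R x_k''$ is then independent of $x_k$ and contains the arc. So the points of the arc outside $\Phi$ map to positive multiples of $y$.
\end{proof}

\begin{lemma}\label{unique}
Let $x_1,\ldots,x_q$ be a frame. If $x\in V_\C$ is congruent to $x_1$ modulo $(T_2+\cdots+T_q)_\C$ and $\rank L(x)\leq\rho(x_1)$, then $x=x_1$.
\end{lemma}

\begin{proof}
The compressions of $L(x)$ and $L(x_1)$ to $\bigcap_{k\geq2}K(x_k)$ agree. They have rank $\rho(x_1)$ and kernel $K(\Phi)$. The rank bound forces $L(x)$ and $L(x)^*$ to annihilate $K(\Phi)$. By (K3), $x=x_1+\sum_{k\geq2}a_kx_k$. Since the ranges are independent, the rank bound gives $a_k=0$.
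\end{proof}

\section{The Classification}\label{secclass}

We show by induction on $d$ that $C$ is a tower. So throughout this section we assume that all realizable cones of smaller dimension are towers. The statements below then apply to the tangent cones of $C$ as well.

By Lemma \ref{split}, every proper face $\Theta$ is the direct sum of a simplex cone and the face $\Psi$ generated by the arcs in $\Theta$. Only finitely many $\Psi\neq0$ occur. For each of them we fix a point $p_\Psi\in X$ that has rank one in some realization of $\Psi$, using Theorem \ref{suff}. We add these points to $Z$, together with a point of minimal rank $\rho$.

\begin{lemma}\label{vertex}
Consider a generic frame with face $\Phi$ and $\dim C/\Phi\geq2$.
\begin{enumerate}
\item[(a)] Every vertex $y$ of $C/\Phi$ is spanned by the image of some $p\in Z$ with $R(p)\cap R(\Phi)=0$. If the face over $y$ contains arcs, generating a face $\Psi$, we can take $p=p_\Psi$.
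\item[(b)] If two vertices $y,y'$ span a proper two-dimensional face, then $L_\Phi(y)$ and $L_\Phi(y')$ have independent ranges.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ be the face over $y$ in (a), and over the two-dimensional face in (b). It is proper, and $\Theta\neq\Phi$ by Lemma \ref{lift}. If $\Theta$ contains arcs, put $p=p_\Psi$. Otherwise let $p$ be an extreme point of the simplex cone $\Theta$ outside $\Phi$. In both cases $p\notin\Phi$, and $p$ has rank one in a realization of $\Theta$. By (K3) and Corollary \ref{indep}, $R(p)\cap R(\Theta')=0$ for every face $\Theta'$ of $\Theta$ not containing $p$.

In (a) it remains to see that $p\in Z$. Otherwise $p$ would extend the frame, and by Lemma \ref{frame}(a) the ray $y$ would not be a vertex.

In (b) we may assume $\pi(p)=\alpha y+\beta y'$ with $\alpha>0$ and $\beta\geq0$. Take for $\Theta'$ the face over $y'$. By Lemma \ref{lift} it follows that $L_\Phi(p)$ and $L_\Phi(y')$ have independent ranges. The first range contains that of $L_\Phi(y)$.
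\end{proof}

\begin{proposition}\label{plane}
Consider a generic, possibly empty frame for which $P=C/\Phi$ is three-dimensional and not polyhedral. Then $P$ is elementary. If $p\in C\setminus\{0\}$ has minimal rank, then $\pi(p)$ is a base of $P$.
\end{proposition}

\begin{proof}
Put $D=L_\Phi$ and $N=\dim K(\Phi)$.

\emph{Step 1}: We derive a rank inequality. Let $y_1,y_2$ be general points on arcs of $P$, lying on the irreducible curves $g_1=0$ and $g_2=0$. We exclude the case that these curves are one and the same conic. Let $c_k$ be the exponent of $g_k$ in $\det D$, so that $\rank D(y_k)=N-c_k$. Let $\ell_1,\ell_2\in P^\vee$ be the tangents, and let $m$ be a linear form defining the chord. The function $m^2/(\ell_1\ell_2)$ extends continuously to $y_1,y_2$ along $\partial P$. Scale $m$ so that its maximum is $1$. Then
\[
F=\begin{pmatrix}\ell_1&m\\m&\ell_2\end{pmatrix}
\]
is positive on $P$. The smooth conic $\det F=0$ is not one of the boundary curves, so it meets $P$ in finitely many rays.

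The maximum is not attained at $y_1$. Otherwise, since the pair is general, this would hold for some fixed $y_1$ and an interval of points $y_2$. In each case $\det F$ would vanish to fourth order at $y_1$ along the arc. The quadratic forms with this property are spanned by $\ell_1^2$ and one further form $Q$. Since $\det F$ has a double zero at $y_2$, the function $Q/\ell_1^2$ would be stationary at every $y_2$, hence constant. The conic would then be a boundary curve. The same applies to $y_2$, so there is a third point of contact.

The face of $P_2^{\min}$ exposed by $F$ is generated by finitely many elements $y\otimes vv^T$ with $F(y)v=0$. They lie on a rational normal quartic, so any four are independent. Those belonging to $y_1,y_2$ have $v=e_1,e_2$, and they span the face exposed by $\ell_1\oplus\ell_2$. This face therefore lies in a face with exactly one more generator $y_3\otimes v_3v_3^T$. Let $F'$ be a pencil exposing the latter. So far, the construction depends only on $P$. We claim that
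\begin{equation}\label{third}
y_3\in\pi(C)\ \Rightarrow\ \rank D(y_3)<c_1+c_2.
\end{equation}

For $k=1,2$, Lemma \ref{frame}(c) shows that there is a single extreme $z_k\in C$ with $\pi(z_k)=y_k$, and that $\rho(z_k)=N-c_k$. Consider the map
\[
\{S\colon\C^2\to K(\Phi)\mid D(y_3)Sv_3=0\}\to R(z_1)\oplus R(z_2),\qquad S\mapsto(L(z_k)Se_k)_{k=1,2}.
\]
It is surjective. Indeed, given $\xi_k\in R(z_k)$, apply Lemma \ref{interp} to $F'\circ\pi$ and $B(x)=\sum_{k=1}^2\mu_k(\pi x)\xi_ke_k^*$, where $\mu_1,\mu_2,\mu_3$ is the basis dual to $y_1,y_2,y_3$. It is not injective, since it annihilates every $W_a$ in a representation $F'=\sum_aW_a^*DW_a$. Comparing dimensions gives \eqref{third}.

\emph{Step 2}: We show that $P$ is elementary. For this we may replace $C$ by $P$ and take the empty frame. An irreducible nonlinear ternary form has $\rk\geq1$ at every nonzero point. If $g_1$ and $g_2$ were different, we would get $\rho(y_3)\geq c_1+c_2$, contrary to \eqref{third}. So all arcs lie on one curve $g=0$, of degree $n$ say. For an edge with endpoints $b,b'$ and any factor $f$ of $h_P$, Corollary \ref{indep} and \eqref{add} give
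\begin{equation}\label{edge}
\rk_f(b)+\rk_f(b')\leq\deg f.
\end{equation}

If $n\geq3$, then \eqref{third} yields $\rk_g(y_3)=1$. By B\'ezout's theorem, every other ray has $\rk_g\geq n-1$. So \eqref{edge} shows that every edge contains $y_3$.

If $n=2$, then \eqref{edge} shows that all endpoints of edges lie on the conic, and that any two edges meet. Since $P$ is not a triangle, there are at most two edges. So some point of $P$ on the conic lies on all edges. In both cases, Lemma \ref{elem} applies.

\emph{Step 3}: We return to the given frame, and let $y$ be the base from Step 2. By minimality of $\rho(p)$ and Lemmas \ref{vertex}(a) and \ref{frame}(c), we have $\rank D(p)\leq\rank D(y')$ whenever $y'$ is a vertex or a general point of the arc.

If $n\geq3$, then $y=y_3$ is a vertex. By Lemma \ref{lift} and \eqref{third} we get $\rank D(p)<2c_1$. So $\rk_g(\pi p)=1$, and $\pi(p)$ is a multiple of $y$.

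If $n=2$ and there is no edge, then $\pi(p)\in\partial P$, and every nonzero boundary point is a base.

Finally let $n=2$, and let $b$ be the other endpoint of an edge through $y$. By Lemma \ref{vertex}(b),
\[
\rank D(\pi p+b)\leq\rank D(y)+\rank D(b)=\rank D(y+b)<N.
\]
So $\pi(p)+b\in\partial P$, and $\pi(p)$ lies on the only edge through $b$. It is an endpoint, since $\rank D(p)<\rank D(y+b)$. This holds for all edges, and Lemma \ref{elem} applies again.
\end{proof}

\begin{proposition}\label{one}
If $q(C)=1$, then $C$ is elementary.
\end{proposition}

\begin{proof}
By Proposition \ref{plane} we may assume $e=d-2\geq2$. The tangent cone at a general regular point $x$ is a simplex cone of dimension $e$. By Lemma \ref{vertex}, it is generated by the images of points $p_1,\ldots,p_e\in Z$ with $R(p_j)\cap R(x)=0$. As $Z$ is finite, we can take the $p_j$ locally independent of $x$. Let $\ell_1,\ldots,\ell_e$ be the dual basis, which does depend on $x$. Up to scaling, these are the extreme elements of $C^\vee$ that vanish at $x$.

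Let $g$ be a nonlinear irreducible factor of $h_C$. The face of a general boundary point on $g=0$ contains a general regular point, since finitely many extreme rays generate only flat pieces of $\partial C$. The tangent functional at this boundary point is extreme, so it is some $\ell_j$ and annihilates $e-1$ independent points of $Z$. The same points occur on a Zariski dense subset of $g=0$, so $g$ is constant in their directions. Dividing them out gives a three-dimensional tangent cone $P_g$ of $C$ with boundary curve $g=0$. It is elementary by Proposition \ref{plane}.

Now let $x$ vary in a small piece of an arc, with fixed $p_j$. For every irreducible factor $g$ of $h_C$, \eqref{rk} and \eqref{add} give $\rk_g(p_j)\leq\mult_xg$. So $\rk_g(p_j)=0$ for all $j$, unless $g$ vanishes on the arc. If it does, there are three cases.

(i) The factor $g$ is linear. Then it defines a facet, so it is some $\ell_i$, which does not move with $x$. We get $\rk_g(p_j)=\delta_{ij}$.

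(ii) The factor $g$ is nonlinear, and the image ray of $x$ in $P_g$ moves. Then $\mult_xg=1$, and the tangent of $g$ at $x$ is extreme in the face $P_g^\vee$ of $C^\vee$. So it is some $\ell_i$, and $g=0$ is the envelope of these moving hyperplanes. They span $P_g^\vee$ linearly, so again $\rk_g(p_j)=\delta_{ij}$.

(iii) The factor $g$ is nonlinear, and the image $\bar x\in P_g$ is constant up to scaling. We show that this is impossible. The extreme supporting functionals of $P_g$ at $\bar x$ are among the $\ell_j$, and in particular $\bar x\neq0$. Each of them vanishes on the arc and on $e-1$ of the $p_j$. So it defines a facet of $C$, and thus an edge of $P_g$. Since $g(\bar x)=0$, Example \ref{ex}(iii) shows that $\bar x$ is the base and lies on two edges, say $\ell_1=0$ and $\ell_2=0$. Not all $\ell_j$ can vanish on the arc, so $e\geq3$. The lowest order part of $g$ at $x$ has a factor $\ell_1+\lambda\ell_2$ with $\lambda\neq0$. This factor divides the lowest order part of $\det L$, which is a multiple of $\det L_\Phi$ for $\Phi=\R_{\geq0}x$. It has rank one at both $p_1$ and $p_2$, contradicting Lemma \ref{vertex}(b) and \eqref{add}.

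In cases (i) and (ii), $g$ is determined by $i$. Since $C$ is salient, every $i$ occurs. So Lemma \ref{elem} applies.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a closed salient convex cone $C\subseteq\R^d$ with nonempty interior, the system $C^{\min}$ has a finite-dimensional realization if and only if $C$ is a tower.
\end{theorem}

\begin{proof}
One direction is Theorem \ref{suff}. For the other, we may assume $q=q(C)\geq2$, by (K1) and Proposition \ref{one}. In five steps, we exhibit $C$ as an extension of a realizable cone.

\emph{Step 1}: We choose a common base. Take a frame $x_1,\ldots,x_q$ with face $\Phi$. Let $Y_i\subseteq\PP(V_\C)$ be the Zariski closure of the arc through $x_i$, and put $\rho_i=\rho(x_i)$. This is the maximal rank of $L$ on the irreducible curve $Y_i$. By Lemma \ref{frame}, $C/\Phi$ is a simplex cone of dimension $e=d-2q$.

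If $e=1$, let $p_1\in Z$ have minimal rank. If $e\geq2$, choose $p_1,\ldots,p_e\in Z$ over its vertices by Lemma \ref{vertex}(a), taking $p_\Psi$ whenever the face contains arcs. After moving the frame, the same $p_j$ serve for an open set of frames. Let $\Delta$ be their conic hull.

By (K3), the dimensions of the faces generated by the $x_i$ and $p_j$, and the arcs that these faces contain, are determined by ranks of matrices depending algebraically on the $x_i$. The same holds for faces of tangent cones, for independence of ranges, and for genericity. So there is a proper subvariety of $Y_1\times\cdots\times Y_q$ outside which every tuple of points of $C$ is a frame with the above properties, and all its subframes are generic. We call such tuples \emph{admissible}.

For an admissible tuple, let $\Phi_i$ be spanned by the $x_k$ with $k\neq i$. Put $C_i=C/\Phi_i$, with projection $\pi_i$. The arc through $x_i$ maps to extreme rays of $C_i$ near $x_i$, and $q(C_i)=1$ by Lemma \ref{frame}. So $C_i$ is elementary, and its curve is the image of $Y_i$. We claim that
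\begin{equation}\label{base}
\pi_i(p_1),\ldots,\pi_i(p_e)\text{ is a base of }C_i.
\end{equation}

For $e=1$ this is Proposition \ref{plane}. For $e\geq2$, use coordinates as in Example \ref{ex}(iii), numbered like the vertices of $C/\Phi$. For $j'\neq j$, the point $\pi_i(p_j)$ is annihilated by an interval of tangents to the graph of $f_{j'}$. So either it lies on the $y_j$-axis, or $f_{j'}=0$ for all $j'\neq j$.

In the second case, $C_i$ is the direct sum of a simplex cone and a three-dimensional cone $P\ni\pi_i(p_j)$. The face $\Theta$ over $P$ is the face over the $j$-th vertex of $C/\Phi$. It contains an arc whose image spans $P$, so $P=\Theta/\Phi_i$. By its choice, $p_j$ has rank one in a realization of $\Theta$, hence in one of $P$. Lemma \ref{elem} shows that $\pi_i(p_j)$ is a base of $P$, and \eqref{base} follows.

\emph{Step 2}: We determine where the tangent planes become dependent. Put
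\[
E_i=\spn\Delta+\sum_{k\neq i}T_k,
\]
a space of codimension two. By Lemma \ref{unique}, $\pi_i$ is birational on $Y_i$. So by \eqref{base}, projection from $E_i$ maps $Y_i$ birationally onto $\PP^1$. Fix birational parametrizations $x_i(t)$, $t\in\PP^1$, by real forms without common zero, using the same one for equal curves. For admissible, and hence for Zariski generic complex values of the other parameters, we have
\begin{equation}\label{omega}
x_i(t)\equiv\omega(t)\Lambda(t)\mod E_i.
\end{equation}
Here $\omega$ is a scalar form and $\Lambda$ is a pair of independent linear forms. Therefore
\[
J=\det\bigl(p_1,\ldots,p_e,x_1(t_1),x_1'(t_1),\ldots,x_q(t_q),x_q'(t_q)\bigr)
\]
is, as a function of $t_i$, a nonzero multiple of $\omega^2$. We claim that an irreducible factor of $J$ that involves two variables $t_i,t_k$ equals $t_i-t_k$, and that then $Y_i=Y_k$.

Assume $\rho_i\leq\rho_k$. Fix general admissible values of the remaining parameters, and let $T$ be the sum of their tangent planes. Near a general admissible value of $t_k$, the factor vanishes along a nonconstant holomorphic branch $t_i=\tau(t_k)$. By \eqref{omega}, we have $x_i\in E_i$ and $x_k\in E_k$ along this branch.

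Work modulo $\spn\Delta+T$, in a space of dimension four. If $x_i$ and $x_k$ were independent there, their span would equal both $T_i$ and $T_k$. It would then be constant and contain both curves, contradicting $J\neq0$. Hence
\[
x_i(\tau(t))\equiv\mu(t)x_k(t)+\delta(t)\mod T,\qquad\delta(t)\in(\spn\Delta)_\C.
\]
Form $C_i$ with a general admissible value $t_k=t_0$, so that $\tau'(t_0)\neq0$. Then $\pi_i(x_i(\tau(t)))$ vanishes to second order at $t_0$ modulo the base, and its value at $t_0$ is $\pi_i(\delta(t_0))$. The curve of an elementary cone has only simple poles, so $\delta(t_0)=0$. Now Lemma \ref{unique} shows that $x_i(\tau(t_0))$ is a multiple of $x_k(t_0)$. So $Y_i=Y_k$ and $\tau(t)=t$, as claimed.

Thus every zero of $\omega$ either lies in a fixed finite set of \emph{special} values, or equals some $t_k$ with $Y_k=Y_i$. The zeros of the second kind have order at most two. Otherwise $x_k''\in E_i$ would hold identically, so $E_i$ would be independent of $t_k$ and contain $Y_i$.

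\emph{Step 3}: We find the last curve of the tower. Call $S\subseteq\{1,\ldots,q\}$ \emph{closed} if
\[
U_S=\spn\Delta+\sum_{k\in S}T_k
\]
does not depend on the generic parameters. In that case $U_S$ contains $Y_k$ exactly for $k\in S$. The empty set and the full set are closed. Choose a maximal proper closed set $S$ and an index $i\notin S$. Let $\bar x(t)$ be obtained from $x_i(t)$ by reducing modulo $U_S$ and cancelling common factors.

No fixed value $\bar x(a)$ lies in $E_i/U_S$ for all generic parameters. Suppose it does, and write
\[
\bar x(a)=\sum_{k\in S'}(\alpha_kx_k+\beta_kx_k').
\]
Here $S'\neq\emptyset$ is disjoint from $S\cup\{i\}$, and for each $k\in S'$ the rational functions $\alpha_k,\beta_k$ are not both zero. Differentiate with respect to $t_k$. If $\beta_k=0$ identically, the coefficient of $x_k'$ gives $\alpha_k=0$. So $\beta_k\neq0$, and $x_k''\in U_{S\cup S'}$. This holds for all $k\in S'$, so $S\cup S'$ is closed, contrary to maximality.

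From now on, let $k$ be the number of indices whose curve is $Y_i$. By \eqref{omega}, $\bar x$ is congruent to $\bar\omega\Lambda$ modulo $E_i$, where $\bar\omega$ divides $\omega$. We have just excluded special zeros of $\bar\omega$, so $\deg\bar x\leq2(k-1)+1$. On the other hand, the span of $\bar x$ contains $k$ independent tangent planes. It is therefore their sum, and adding the $k$ indices to $S$ gives a closed set, which must be the full one. With $U=U_S$, we conclude that $\dim V/U=2k$, and that $\bar x$ is a rational normal curve of degree $2k-1$.

\emph{Step 4}: We show that $C$ is generated by $\Delta$ and the curves. For each index $l$, let $I_l\subseteq\PP^1(\R)$ be the closure of the interior of $\{t\mid x_l(t)\in C\cup-C\}$. Let $\Gamma_l$ be the union of the corresponding rays of $C$. For a closed set $S'$, consider the closed semialgebraic set
\[
\Omega_{S'}=\Delta+\sum_{l\in S'}\Gamma_l\subseteq U_{S'}.
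\]
Let $\Theta$ be spanned by general admissible $x_l$ with $l\notin S'$, and identify $U_{S'}$ with the ambient space of $C/\Theta$. We claim that
\begin{equation}\label{generate}
\Omega_{S'}=C/\Theta.
\end{equation}

The left side is contained in the right side and has nonempty interior. So it suffices to show that the boundary points of $\Omega_{S'}$ in the interior of $C/\Theta$ form a set of codimension at least two. Write such a point as $\sum_jy_jp_j+\sum_{l\in S'}w_lx_l(t_l)$. All $y_j$ are positive. Indeed, for admissible parameters and $y_j=0$ the sum lies in a proper face, and by continuity it lies in the boundary for all parameters.

The Jacobian of this parametrization is a nonzero multiple of $J\prod_lw_l$. The cases $w_l=0$, and $t_l=t_{l'}$ with $Y_l=Y_{l'}$, contribute sets of codimension at least two. By Step 2, we are left with the case that some $t_l$ is special or an endpoint of $I_l$. Up to codimension two, we may assume that the other parameters are general.

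For all but finitely many real points $x$ of $Y_l$, the matrix $L(x)$ has the same rank as its compression $L_{\Phi_l}(x)$. For these points,
\begin{equation}\label{posit}
x\in C\iff\pi_l(x)\in C_l.
\end{equation}
So $I_l$ is the closed parameter interval of the arc of $C_l$. Thus $\pi_l(w_lx_l(t_l))$ lies either in the span of the base or at an end of this arc. By \eqref{base}, our point then maps to $\partial C_l$, so it is not interior to $C/\Theta$. This proves \eqref{generate}.

For $S'=S$ we see that $C'=\Omega_S\subseteq U$ is a realizable cone, hence a tower. For the full set we see that $C$ is generated by $C'$ and $\Gamma_i$.

\emph{Step 5}: We identify the last curve. By Step 3 and \eqref{posit}, we can choose the parameter and a splitting $V=\R^{2k}\oplus U$ such that $\Gamma_i$ is the closure of the rays through
\[
\gamma(t)=(1,t,\ldots,t^{2k-1},\phi(t)),\qquad t\in I.
\]
Here $I\ni0$ is an open interval and $\phi$ is rational. No change of sign occurs on $I$, since $\bar\omega$ is a constant times a square.

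Let $a\in\partial C'$ be a point with a supporting functional $f$ that is unique up to scaling. Such functionals cut out $C'$ and span $U^*$. Take general $\tau_1,\ldots,\tau_{k-1}\in I$, and put $\Pi=\prod_m(t-\tau_m)^2$. By Hermite interpolation, write
\[
f\circ\phi=r+\Pi g,
\]
where $r$ is a polynomial of degree less than $2k-2$, and $g$ is rational without poles at the $\tau_m$. Let $\sigma\colon V\to\R^3$ be the linear map with $\sigma(\gamma(t))=\Pi(t)(1,t,g(t))$ and $\sigma|_U=(0,0,f)$.

By \eqref{generate}, the extension of $f$ that annihilates $k$ general tangent planes of $\gamma$ is nonnegative on $C$. This says that $g$ lies above its general tangent lines on $I$. Hence $g$ is convex and has no poles in $I$, and the closure of $\sigma(C)$ is the cone over its epigraph. An element of $C^\vee$ factors through $\sigma$ if and only if it annihilates $a+\sum_m\gamma(\tau_m)$. So, unless $g$ is affine, this cone is a tangent cone of $C$, and Lemma \ref{nev} applies to $g$.

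Modulo polynomials of degree less than $2k$, we have
\[
\Pi(t)\,\frac{t^2}{1-\lambda t}\equiv\prod_m(1-\lambda\tau_m)^2\,\frac{t^{2k}}{1-\lambda t}.
\]
So every $f\circ\phi$ is congruent to a nonnegative combination of functions $t^{2k}/(1-\lambda t)$ with $1-\lambda t>0$ on $I$. It follows that $\phi\equiv\sum_lz_lt^{2k}/(1-\lambda_lt)$ with $f(z_l)\geq0$ for all $f$, that is, with $z_l\in C'$. A change of the splitting removes the polynomial part. Some $z_l$ is nonzero, since the curve of $C_i$ is not a line. So $C$ is an extension of $C'$.
\end{proof}

\section{Inclusion of Spectrahedra and Numerical Ranges}\label{secinc}

We now return to the inclusion problem. The test from \cite{BN,HKM} certifies $\{L\geqslant0\}\subseteq\{F\geqslant0\}$ by searching for an identity $F=\sum_aW_a^*LW_a$. Combining (K2) with Theorem \ref{main} gives the following extension of \cite[Corollary 5.3]{FNT}.

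\begin{corollary}
A cone $C$ has a defining pencil for which this test detects every inclusion of $C$ in a spectrahedral cone if and only if $C$ is a tower. In that case, the pencil from the proof of Theorem \ref{suff} has this property.
\end{corollary}

In dimension three we obtain the full converse to the theorem of Li and Poon. Write $W(B)$ for the numerical range of an operator $B$.

\begin{corollary}
For a complex square matrix $A$, the following are equivalent:
\begin{itemize}
\item[(i)] Every bounded operator $B$ with $W(B)\subseteq W(A)$ has a dilation of the form $A\otimes1$.
\item[(ii)] $A$ is unitarily equivalent to $A_1\oplus A_2$, where $\spn(1,A_1,A_1^*)$ contains a Hermitian matrix of rank one and $W(A_2)\subseteq W(A_1)$. The summand $A_2$ may be absent.
\end{itemize}
\end{corollary}

\begin{proof}
(ii)$\Rightarrow$(i) is proved in \cite{LP}. Conversely, let $L'$ be the inclusion map of the Hermitian part of $\spn(1,A,A^*)$, and let $C$ be the cone it defines. Unital pencils that are positive on $C$ correspond to matrices $B$ with $W(B)\subseteq W(A)$. So (i) and (K2) show that $L'$ is a realization, and $C$ is a tower.

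By Corollary \ref{indep}, the minimal realization $L$ is a direct summand of every normalized realization. Applied to the one from Theorem \ref{suff}, this shows that $L$ takes a value of rank one. Applied to $L'$, it gives the summand $A_1$. Since $L$ already defines $C$, we have $W(A_1)=W(A)$.
\end{proof}

\begin{remark}
(i) In geometric terms, the realizable cones of dimension three are the closed cones over epigraphs of functions $\sum_lc_lt^2/(1-\lambda_lt)$ with $c_l>0$, and the cone over a triangle. Up to affine summands, these are the rational operator convex functions on an interval.

(ii) Subhomogeneity of $C^{\min}$, as studied in \cite{Net}, is weaker than realizability. Our results do not classify the cones with that property.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Arv} W. Arveson, \emph{Subalgebras of $C^*$-algebras II}, Acta Math. 128 (1972).
\bibitem{ALPP} G. Aubrun, L. Lami, C. Palazuelos and M. Pl\'avala, \emph{Entangleability of cones}, Geom. Funct. Anal. 31 (2021).
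\bibitem{BN} A. Ben-Tal and A. Nemirovski, \emph{On tractable approximations of uncertain linear matrix inequalities affected by interval uncertainty}, SIAM J. Optim. 12 (2002).
\bibitem{Far} D. Farenick, \emph{The operator system of Toeplitz matrices}, arXiv:2103.16546.
\bibitem{FM} D. Farenick and M. McBurney, \emph{Toeplitz separability, entanglement, and complete positivity using operator system duality}, arXiv:2208.03236.
\bibitem{FNT} T. Fritz, T. Netzer and A. Thom, \emph{Spectrahedral containment and operator systems with finite-dimensional realization}, SIAM J. Appl. Algebra Geom. 1 (2017).
\bibitem{HKM} J. W. Helton, I. Klep and S. McCullough, \emph{The matricial relaxation of a linear matrix inequality}, Math. Program. 138 (2013).
\bibitem{JZ} A. Jindal and A. Zalar, \emph{Operator Fej\'er--Riesz theorems with gaps and degree bounds}, arXiv:2611.02967.
\bibitem{LP} C.-K. Li and Y.-T. Poon, \emph{Numerical range inclusion, dilation, and operator systems}, arXiv:1911.01221.
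\bibitem{Net} T. Netzer, \emph{Non-subhomogeneity of minimal operator systems over positive semidefinite and Lorentz cones}, arXiv:2608.24648.
\bibitem{PSS} B. Passer, O. Shalit and B. Solel, \emph{Minimal and maximal matrix convex sets}, J. Funct. Anal. 274 (2018).
\bibitem{RG} M. Ramana and A. J. Goldman, \emph{Some geometric results in semidefinite programming}, J. Global Optim. 7 (1995).
\bibitem{SZ} S. Sun and A. Zalar, \emph{Matrix Fej\'er--Riesz type theorem for a union of an interval and a point}, arXiv:2507.01357.
\bibitem{Wor} S. L. Woronowicz, \emph{Nonextendible positive maps}, Comm. Math. Phys. 51 (1976).
\end{thebibliography}

\end{document}
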